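\documentclass[preprint,prd,noshowpacs]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{When the return flux of a magnetic charge is observable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A vector potential which describes a magnetic charge on all of space must bring a flux of $4\pi g$ back to the origin. Three examples of this return flux -- the Dirac string, an equatorial disk and the Banderet sheet -- were recently shown to carry field momentum, and it was argued that such fluxes are generic and physical. We decide the question for every singular return flux which is a locally finite measure. Either the flux consists of quantized Dirac strings, and the Hamiltonian of a spinless charge is gauge equivalent to that of Wu and Yang, or the flux depletes the equilibrium density of such charges by an amount which at high temperature is infinitely larger than the effect of the Coulomb field. This follows from a general result: the second order heat kernel coefficient of a measure-valued magnetic field is finite exactly when the field is square integrable apart from Dirac strings. We give lower bounds on the depletion in terms of the dimension of the return flux. We also show that the field momentum is non-zero in both cases, correct its value for the disk, and relate its jump across a sheet to the observable signal.
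\end{abstract}

\maketitle

\section{Return flux of a magnetic charge}
\label{s1}

The field $g{\bf r}/r^3$ of a magnetic charge $g\neq0$ sends a flux $4\pi g$ through every sphere around the origin, whereas a curl has no net flux through a closed surface. The Dirac potentials \cite{dirac}
\begin{equation}
\label{dirac}
{\bf A}_\pm=\frac{g}{\rho}\left(\pm1-\frac{z}{r}\right)\hat{\boldsymbol\varphi}
\end{equation}
reproduce this field except on the half-axis $\mp z\geq0$. Wu and Yang \cite{wu-yang} use each potential only where it is smooth, and join the two wavefunctions of an electric charge $q\neq0$ by $\Psi_+=e^{2i\mu\varphi}\Psi_-$. Here $\mu=qg/\hbar$, the speed of light is set to one, and $2\mu$ must be an integer.

If a single potential is used on all of space the flux has to come back. Throughout the paper ${\bf A}$ is any locally integrable potential whose curl is a locally finite vector measure. We call it a {\it monopole potential} if
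\begin{equation}
\label{return}
{\bf B}=\nabla\times{\bf A}=\frac{g{\bf r}}{r^3}+{\bf S}~,
\end{equation}
where ${\bf S}$ is carried by a set of zero volume. Since $\nabla\cdot{\bf S}=-4\pi g\delta({\bf r})$, the {\it return flux} ${\bf S}$ is never zero. It may lie on curves, surfaces or fractal sets, it may be dense in space, and it need not point inward everywhere. Besides \eqref{dirac}, two examples are the disk potential \cite{gs} and the Banderet potential \cite{banderet},
\begin{align}
\label{disk}
{\bf A}_{disk}&=\frac{g}{\rho}\left({\rm sgn}\,z-\frac{z}{r}\right)\hat{\boldsymbol\varphi}~,
&{\bf S}&=-\frac{2g}{\rho}\,\delta(z)\,\hat{\boldsymbol\rho}~,\\
\label{band}
{\bf A}_{band}&=-\frac{g}{r}\,\varphi\sin\theta\,\hat{\boldsymbol\theta}~,
&{\bf S}&=-\frac{2\pi gx}{r^2}\,\Theta(x)\delta(y)\,\hat{\bf r}~,
\end{align}
with $0\leq\varphi<2\pi$ in \eqref{band}.

Gonuguntla and Singleton \cite{gs,gs-string} found that in these three examples a static charge $q$ produces an electromagnetic field momentum, balanced by a hidden momentum. They took this as evidence that the extra fields are generic, and that neither the Dirac nor the Wu-Yang monopole is a pure monopole. Ruz and Singleton \cite{ruz} continued the analysis for the same three examples. G\"ockeler and Sch\"ucker \cite{comment} objected that \eqref{disk} is a potential on a trivial bundle and so is not the Wu-Yang construction. This leaves the question of which return fluxes a charge can detect. For several straight strings the answer is that each string must be separately quantized to be invisible \cite{tyutin}. For measure-valued fields in the plane, Erd\H{o}s and Vougalter \cite{ev} defined the Pauli operator modulo quantized point fluxes. Here we answer the question for every ${\bf S}$ in \eqref{return}, using one gauge invariant observable.

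The observable is the equilibrium density of a dilute gas of non-interacting, spinless charges of mass $m$ at temperature $T$. Put ${\bf a}=q{\bf A}/\hbar$, $H=-(\nabla-i{\bf a})^2$ and $t=\hbar^2/2mk_BT$. The density is proportional to the diagonal of the kernel $K_t$ of $e^{-tH}$, which we write as
\begin{equation}
\label{depletion}
K_t({\bf y},{\bf y})=(4\pi t)^{-3/2}\left[1-\Delta_t({\bf y})\right]~.
\end{equation}
Thus $\Delta_t$ is the fractional depletion of the gas by the field. By a {\it system of Dirac strings} in an open set $U$ we mean a locally finite measure, divergence free in $U$, of the form
\begin{equation}
\label{strings}
{\bf S}_D=\frac{2\pi\hbar}{q}\,n\,\hat{\boldsymbol\ell}\,d\ell\big|_\Gamma~.
\end{equation}
Here $\Gamma$ lies in a countable union of $C^1$ curves, $\hat{\boldsymbol\ell}$ is the unit tangent, and $n$ is an integer valued function. In other words $q{\bf S}_D/2\pi\hbar$ is an integer multiplicity rectifiable current without boundary in $U$.

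Our main result does not assume the form \eqref{return}. {\it For every ${\bf A}$ and every open set $U$ one of the following holds as $t\to0$.}

{\it (i) In $U$ one has ${\bf B}={\bf B}_{reg}+{\bf S}_D$, with ${\bf B}_{reg}$ locally square integrable and ${\bf S}_D$ a system of Dirac strings. Then}
\begin{equation}
\label{finite}
\frac{\Delta_t}{t^2}\longrightarrow\frac{q^2|{\bf B}_{reg}|^2}{6\hbar^2}\qquad\text{in }L^1_{loc}(U)~.
\end{equation}

{\it (ii) There is no such decomposition. Then}
\begin{equation}
\label{infinite}
\frac{1}{t^2}\int_U\Delta_t\,d^3y\longrightarrow\infty~.
\end{equation}

For smooth fields \eqref{finite} is the familiar heat kernel coefficient \cite{bolte}. The new content is that its finiteness characterizes the field. A related idea, that the heat trace detects the regularity of a bounded scalar potential, appears in \cite{smith}. For a magnetic field the characterization can only hold modulo strings.

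We prove the main result in sections \ref{s2} and \ref{s3}. In section \ref{s4} we deduce that a monopole potential either is the Wu-Yang monopole in a singular gauge, or obeys \eqref{infinite} in some region away from the origin. Sections \ref{s5} and \ref{s6} connect this with the field momentum. Below $C$ and $c$ are positive constants which may change from line to line, and relations between functions hold almost everywhere.

\section{Loop integrals from the density of charges}
\label{s2}

Consider a square of side $\epsilon$ with a corner at ${\bf x}$ and sides along two of the positive coordinate directions. Define
\begin{equation}
\label{h}
h_\epsilon({\bf x})=\left|1-\exp\left(i\oint{\bf a}\cdot d{\bf l}\right)\right|~,
\end{equation}
where the integral runs around the square. It exists for almost every ${\bf x}$ by Fubini's theorem. In this section we show that for each orientation of the square
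\begin{equation}
\label{key}
\int_{|{\bf x}-{\bf y}|<\epsilon}h_\epsilon({\bf x})^2\,d^3x\leq C\epsilon^3\Delta_t({\bf y})~,\qquad\epsilon=\sqrt t~,
\end{equation}
with a constant that does not depend on ${\bf A}$.

First we define $H$, since ${\bf a}$ need not be locally square integrable. Let $\Lambda_j=\int_0^{x_j}a_j\,dx_j$ and $D_j=e^{i\Lambda_j}\partial_je^{-i\Lambda_j}$. Each $iD_j$ is self-adjoint, so the kinetic energy $\|{\bf D}\psi\|^2=\sum_j\|D_j\psi\|^2$ is a closed form on the states for which it is finite. We take $H$ to be the operator of this form. This is the usual Hamiltonian when ${\bf a}$ is locally square integrable \cite{simon}. On a flux line it selects the regular wavefunctions.

The states of finite energy are dense. To see this take a smooth cutoff $\chi$ equal to one on a large ball. Write $\chi{\bf a}=\nabla\times{\bf V}+\nabla\Lambda$, where ${\bf V}$ is the Newtonian potential of the finite measure $\nabla\times(\chi{\bf a})$. Let $V_1,\dots,V_6\geq0$ be the potentials of the positive and negative parts of the three components of this measure, so that $|\nabla\times{\bf V}|\leq\sum_k|\nabla V_k|$. Smoothing the measures and integrating by parts against $1-e^{-2V_k}$ bounds $2\int|\nabla V_k|^2e^{-2V_k}$ by the mass of the source of $V_k$. Hence $\exp(i\Lambda-\sum_kV_k)$, times any smooth function supported in the ball, has finite energy. This exponential is non-zero almost everywhere, which gives the density.

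We need two properties of $K_t$, and obtain them by the product formula argument of \cite{simon}. The theorem of Kato and Masuda \cite{km}, for a densely defined sum of closed non-negative forms, gives the strong limit
\begin{equation}
\label{trotter}
e^{-tH}=\lim_{n\to\infty}\left(e^{tD_1^2/n}e^{tD_2^2/n}e^{tD_3^2/n}\right)^n~.
\end{equation}
Let $p_t({\bf x})=(4\pi t)^{-3/2}e^{-|{\bf x}|^2/4t}$. The kernel of the product in \eqref{trotter} is $p_t({\bf x}-{\bf y})$ times an average of $\exp(i\int{\bf a}\cdot d{\bf l})$ over staircase paths, which join $n+1$ points of a Brownian bridge from ${\bf y}$ to ${\bf x}$. This gives the first property, the diamagnetic inequality
\begin{equation}
\label{dia}
|K_t({\bf x},{\bf y})|\leq p_t({\bf x}-{\bf y})~.
\end{equation}
The diagonal in \eqref{depletion} means $\int|K_{t/2}({\bf x},{\bf y})|^2d^3x$, and so $0\leq\Delta_t\leq1$.

The second property is locality. Suppose that in a cube $Q$ a second potential $\boldsymbol\alpha$ is related to ${\bf a}$ by
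\begin{equation}
\label{gauge}
\nabla u=i({\bf a}-\boldsymbol\alpha)u~,\qquad u\in W^{1,1}(Q)~,\qquad|u|=1~.
\end{equation}
If the bridge stays in $Q$ so does the staircase, and the two phases then differ by the factor $u({\bf x})\bar u({\bf y})$. Apart from this factor the two kernels therefore differ by at most $2p_t({\bf x}-{\bf y})$ times the probability that the bridge leaves $Q$. On compact subsets of $Q$ it follows that
\begin{equation}
\label{local}
|\Delta_t^{\bf a}-\Delta_t^{\boldsymbol\alpha}|\leq Ce^{-c/t}~.
\end{equation}

We now prove \eqref{key}. For almost every ${\bf y}$ the functions $\psi_s=K_s(\cdot,{\bf y})$ solve $\partial_s\psi_s=-H\psi_s$ and obey \eqref{dia}. Fix such a point and take it as the origin of ${\bf x}$. Put
\begin{equation}
N(s)=\|\psi_s\|^2=N_0(s)[1-\eta(s)]~,\qquad N_0(s)=\|p_s\|^2=(8\pi s)^{-3/2}~,
\end{equation}
so that $\eta(s)=\Delta_{2s}({\bf y})$. The ratio $w_s=\psi_s/p_s$ has $|w_s|\leq1$, and
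\begin{eqnarray}
\label{G}
G(s)\equiv\int p_s^2|{\bf D}w_s|^2d^3x&=&\left\|{\bf D}\psi_s+\frac{{\bf x}}{2s}\psi_s\right\|^2\nonumber\\
&=&\|{\bf D}\psi_s\|^2-\frac{3N}{2s}+\frac{\|{\bf x}\psi_s\|^2}{4s^2}~.
\end{eqnarray}
In the second line we used $2\,{\rm Re}(\bar\psi{\bf D}\psi)=\nabla|\psi|^2$ and integrated by parts. The heat equation gives $\|{\bf D}\psi_s\|^2=-N'/2$, and \eqref{dia} gives $\|{\bf x}\psi_s\|^2\leq\|{\bf x}p_s\|^2=3sN_0$. Inserting $N'=-3N/2s-N_0\eta'$ we find $G\leq N_0(\eta'/2+3\eta/4s)$, that is
\begin{equation}
\label{mono}
\frac{d}{ds}\left[s^{3/2}\eta(s)\right]\geq2s^{3/2}\frac{G(s)}{N_0(s)}\geq0~.
\end{equation}
Integrating \eqref{mono} from $t/4$ to $t/2$ shows that there is an $s$ in this interval with $G/N_0\leq6\Delta_t({\bf y})/t$. By monotonicity the same $s$ has $\eta(s)\leq2^{3/2}\Delta_t({\bf y})$. Now $N_0\eta=\int p_s^2(1-|w_s|^2)$, and $p_s^2/N_0\geq c\epsilon^{-3}$ for $|{\bf x}|<3\epsilon$. Hence $w=w_s$ satisfies
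\begin{equation}
\label{w}
\int_{|{\bf x}|<3\epsilon}\left(\epsilon^2|{\bf D}w|^2+1-|w|^2\right)d^3x\leq C\epsilon^3\Delta_t({\bf y})~.
\end{equation}

Along each side of a square, the final value of $w$ differs from the parallel transport of its initial value by at most $\int|{\bf D}w|\,dl$. Going around all four sides gives $h_\epsilon|w({\bf x})|\leq\oint|{\bf D}w|\,dl$. Since $h_\epsilon\leq2$, the Schwarz inequality yields
\begin{equation}
h_\epsilon({\bf x})^2\leq4\epsilon\oint|{\bf D}w|^2dl+4\left(1-|w({\bf x})|^2\right)~.
\end{equation}
Integrating over $|{\bf x}|<\epsilon$ and using \eqref{w} proves \eqref{key}. We will use it after integration over ${\bf y}$. If $Q'$ has compact closure in $U$, then for small $t$
\begin{equation}
\label{key2}
\int_{Q'}h_\epsilon^2\,d^3x\leq C\int_U\Delta_t\,d^3y~.
\end{equation}

\section{Dirac strings from loop integrals}
\label{s3}

The next step is to build a gauge transformation from the phases \eqref{h}. Let $Q\subset Q'$ be concentric cubes of different size, and let ${\bf b}$ be integrable near the closure of $Q'$. Form $h_\epsilon$ with ${\bf b}$ in place of ${\bf a}$. {\it Suppose that $\int_{Q'}h_\epsilon^2\leq C\epsilon^4$ for all three orientations, along some sequence $\epsilon\to0$. Then there are $u\in W^{1,1}(Q)$ with $|u|=1$, and $\boldsymbol\alpha,{\bf f}\in L^2(Q)$, such that}
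\begin{equation}
\label{recon}
\nabla u=i({\bf b}-\boldsymbol\alpha)u~,\qquad\nabla\times\boldsymbol\alpha={\bf f}~.
\end{equation}
{\it If $h_\epsilon=0$ along the sequence one can take $\boldsymbol\alpha=0$.}

To prove this we cover $Q$ by a block of cells of a cubic lattice of spacing $\epsilon$. Let $b_j^\epsilon$ be the mean of $b_j$ on a link in the $j$ direction. We regard all lattice quantities as functions which are constant on cells. Averaged over shifts of the lattice, $\epsilon^3\sum h_\epsilon^2$ is at most $C\epsilon^4$. The average of $\|{\bf b}^\epsilon-{\bf b}\|_{L^1(Q)}$ tends to zero, by continuity of translations in $L^1$. We choose a shift for which both quantities are at most three times their averages.

As in lattice gauge theory \cite{degrand}, let $\vartheta_p\in(-\pi,\pi]$ be the loop integral of ${\bf b}$ around a plaquette $p$, reduced modulo $2\pi$. Since $|\vartheta_p|\leq\frac{\pi}{2}h_\epsilon$,
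\begin{equation}
\label{plaq}
\sum_p\vartheta_p^2\leq C\epsilon~.
\end{equation}
This has two consequences. The lattice field ${\bf f}^\epsilon=\vartheta/\epsilon^2$ is bounded in $L^2$. Also all the $\vartheta_p$ tend uniformly to zero. The oriented sum of $\vartheta_p$ over the six faces of a cell is a multiple of $2\pi$, so for small $\epsilon$ it vanishes.

We can therefore find real link variables $\epsilon\alpha^\epsilon_j$ whose circulation around each $p$ is exactly $\vartheta_p$. Choose a horizontal layer on which $\sum\vartheta_p^2$ is no larger than its average over layers. Set $\alpha_3^\epsilon=0$ everywhere, $\alpha_2^\epsilon=0$ in this layer, and $\alpha_1^\epsilon=0$ along one row of this layer. The other values follow by summing $\epsilon{\bf f}^\epsilon$, first across the layer and then vertically. The horizontal plaquettes in the other layers come out correctly because the sums over cells vanish. By the Schwarz inequality and the choice of layer, $\boldsymbol\alpha^\epsilon$ is bounded in $L^2$.

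Let ${\bf v}^\epsilon={\bf b}^\epsilon-\boldsymbol\alpha^\epsilon$. The phases $e^{i\epsilon v_j^\epsilon}$ multiply to one around every plaquette, so there is a lattice function with $|u^\epsilon|=1$ and
\begin{equation}
\label{ulattice}
\frac{u^\epsilon({\bf x}+\epsilon{\bf e}_j)-u^\epsilon({\bf x})}{\epsilon}=\frac{e^{i\epsilon v_j^\epsilon}-1}{\epsilon}\,u^\epsilon({\bf x})~.
\end{equation}
The ${\bf v}^\epsilon$ are uniformly integrable, so the $u^\epsilon$ have bounded total variation. Along a subsequence $u^\epsilon\to u$ almost everywhere, while $\boldsymbol\alpha^\epsilon$ and ${\bf f}^\epsilon$ converge weakly in $L^2$ to $\boldsymbol\alpha$ and ${\bf f}=\nabla\times\boldsymbol\alpha$. The right side of \eqref{ulattice} differs from $iv_j^\epsilon u^\epsilon$ by at most $\min(\epsilon|v_j^\epsilon|^2,2|v_j^\epsilon|)$, which tends to zero in $L^1$ by uniform integrability. The limit of \eqref{ulattice} is then \eqref{recon}. If $h_\epsilon=0$ then $\vartheta_p=0$ and $\boldsymbol\alpha^\epsilon=0$, which gives the last assertion.

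We also use the following theorem on circle valued maps \cite{js,abo}. If $u\in W^{1,1}(Q)$, $|u|=1$, and $\nabla\times(-i\bar u\nabla u)$ is a locally finite measure, then this measure is $2\pi$ times an integer multiplicity rectifiable current without boundary in $Q$.

We can now prove (ii). If \eqref{infinite} fails then $\int_U\Delta_t\leq Ct^2$ along some sequence $t\to0$. By \eqref{key2} the construction applies to ${\bf b}={\bf a}$ on every cube with closure in $U$, and gives
\begin{equation}
\frac{q}{\hbar}{\bf B}={\bf f}+\nabla\times(-i\bar u\nabla u)~.
\end{equation}
The last term is a measure because the other two are, so it is $q/\hbar$ times a system of Dirac strings. The two terms on the right are the absolutely continuous and singular parts of the left side, and hence agree on overlapping cubes. This is the decomposition in (i), contrary to the assumption in (ii).

For (i) we first note a converse. {\it If $\nabla\times{\bf b}=q{\bf S}_D/\hbar$ near the closure of a cube, then $\nabla u=i{\bf b}u$ has a solution of unit modulus in that cube.} Indeed, as a function of ${\bf x}$ the loop integral of ${\bf b}$ is the convolution of one component of $\nabla\times{\bf b}$ with the area measure of a square. By \eqref{strings} and the area formula it equals $2\pi$ times the signed sum of $n$ over the points where $\Gamma$ crosses the square. Thus $h_\epsilon=0$, and \eqref{recon} holds with $\boldsymbol\alpha=0$.

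Assume now the decomposition in (i). The field ${\bf f}=q{\bf B}_{reg}/\hbar$ is divergence free and locally square integrable. Near any small cube in $U$ it is therefore the curl of some compactly supported $\boldsymbol\alpha\in H^1(\mathbb R^3)$. The converse, applied to ${\bf b}={\bf a}-\boldsymbol\alpha$, gives \eqref{gauge}. By \eqref{local} it is enough to prove \eqref{finite} for $\boldsymbol\alpha$.

For this we use the Feynman-Kac-It\^o formula, which gives the kernel whenever $|\boldsymbol\alpha|^2$ and $\nabla\cdot\boldsymbol\alpha$ lie in the local Kato class \cite{bhl}. That class contains $L^p_{loc}$ for $p>3/2$, and here $|\boldsymbol\alpha|^2\in L^3$ and $\nabla\cdot\boldsymbol\alpha\in L^2$. Let $\boldsymbol\beta_s$, $0\leq s\leq1$, be a Brownian bridge from $0$ to $0$ with variance $2s(1-s)$ in each component. Then $\Delta_t({\bf y})=\langle1-\cos\Phi\rangle$, where
\begin{equation}
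\label{fki}
\Phi=\sqrt t\int_0^1\left[\boldsymbol\alpha({\bf y}+\sqrt t\boldsymbol\beta_s)-\boldsymbol\alpha({\bf y})\right]\cdot d\boldsymbol\beta_s+t\int_0^1(\nabla\cdot\boldsymbol\alpha)({\bf y}+\sqrt t\boldsymbol\beta_s)\,ds~.
\end{equation}
Subtracting $\boldsymbol\alpha({\bf y})$ changes nothing since the path is closed. The bridge is a Brownian motion with drift $-\boldsymbol\beta_s/(1-s)$. For an adapted integrand ${\bf Y}_s$ the It\^o isometry therefore gives
\begin{equation}
\label{ito}
\left\|\int_0^1{\bf Y}_s\cdot d\boldsymbol\beta_s\right\|\leq\left(2\int_0^1\|{\bf Y}_s\|^2ds\right)^{1/2}+\int_0^1\big\|\,|{\bf Y}_s|\,|\boldsymbol\beta_s|\,\big\|\frac{ds}{1-s}~.
\end{equation}
The norm is the $L^2$ norm over paths, or over both paths and ${\bf y}$. Since $\langle|\boldsymbol\beta_s|^k\rangle\leq C(1-s)^{k/2}$, one can pass to limits in \eqref{ito} by dominated convergence whenever the size of ${\bf Y}_s$ is at most $C(1+|\boldsymbol\beta_s|)$.

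The bracket in \eqref{fki}, divided by $\sqrt t$, has $L^2(d^3y)$ norm at most $|\boldsymbol\beta_s|\,\|\nabla\boldsymbol\alpha\|$, and it converges in that norm to $(\boldsymbol\beta_s\cdot\nabla)\boldsymbol\alpha$. So in $L^2$ over paths and ${\bf y}$
\begin{equation}
\frac{\Phi}{t}\longrightarrow\sum_{j,k}\partial_k\alpha_j\int_0^1\beta^k\,d\beta^j+\nabla\cdot\boldsymbol\alpha=(\nabla\times\boldsymbol\alpha)\cdot\boldsymbol{\mathcal A}~,\qquad\boldsymbol{\mathcal A}=\frac12\int_0^1\boldsymbol\beta\times d\boldsymbol\beta~.
\end{equation}
By It\^o's formula the symmetric part of $\partial_k\alpha_j$ has cancelled the divergence. The L\'evy area $\boldsymbol{\mathcal A}$ has $\langle\mathcal A_j\mathcal A_k\rangle=\delta_{jk}/3$. Using $0\leq1-\cos\Phi\leq\Phi^2/2$ to pass to the limit, we get $\Delta_t/t^2\to|\nabla\times\boldsymbol\alpha|^2/6$ in $L^1$. This proves (i).

\section{Comparison to Wu-Yang formulation}
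\label{s4}

We now take ${\bf A}$ to be a monopole potential and let $U$ exclude the origin. The Coulomb field is the absolutely continuous part of \eqref{return}. So case (i) holds exactly when ${\bf S}$ is a system of Dirac strings in $U$, and then $\Delta_t/t^2\to\mu^2/6r^4$.

{\it If ${\bf S}$ is a system of Dirac strings in all of space minus the origin, then $2\mu$ is an integer and $H$ is gauge equivalent to the Wu-Yang Hamiltonian. If not, \eqref{infinite} holds in some cube away from the origin.} The second statement follows from (ii), since being a system of Dirac strings is a local property. For the first, let $O_\pm$ be the region where ${\bf a}_\pm=q{\bf A}_\pm/\hbar$ is smooth. The converse in section \ref{s3} gives local solutions of $\nabla u_\pm=i({\bf a}-{\bf a}_\pm)u_\pm$, each unique up to a constant phase. As $O_\pm$ is simply connected they join into one solution on $O_\pm$. On the overlap
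\begin{equation}
\nabla\frac{u_-}{u_+}=i({\bf a}_+-{\bf a}_-)\frac{u_-}{u_+}=2i\mu\,\frac{u_-}{u_+}\,\nabla\varphi~,
\end{equation}
so we may normalize $u_-/u_+=e^{2i\mu\varphi}$. This function is single valued, which forces $2\mu$ to be an integer. The map $\psi\mapsto\Psi_\pm=\psi/u_\pm$ gives $\Psi_+=e^{2i\mu\varphi}\Psi_-$, and it preserves both $|\psi|^2$ and the kinetic energy. It therefore takes $H$ to the Wu-Yang Hamiltonian.

The same argument works inside a spherical shell. Hence if $2\mu$ is not an integer, \eqref{infinite} holds in every shell around the origin, however the return flux is arranged.

The divergence in \eqref{infinite} is faster when the return flux is thinner. Let $1\leq d<3$. {\it Suppose that in $U$ the flux ${\bf S}$ is carried by countably many compact sets, each with an $\epsilon$-neighborhood of volume $O(\epsilon^{3-d})$. If it is not a system of Dirac strings there, then for small $t$}
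\begin{equation}
\label{rate}
\int_U\Delta_t\,d^3y\geq c\,t^{(1+d)/2}~.
\end{equation}

To see this take concentric cubes $Q\subset Q'\subset Q''$ of increasing size, with closures in $U$, such that ${\bf S}$ is not a system of Dirac strings in $Q$. Near $Q''$ let ${\bf b}={\bf a}-{\bf a}_0$, where ${\bf a}_0$ is a smooth potential for $\mu{\bf r}/r^3$. Then $\nabla\times{\bf b}=q{\bf S}/\hbar$. Write $\tilde h$ for \eqref{h} formed with ${\bf b}$. By section \ref{s3} there are arbitrarily small $\ell$ such that $I=\int_{Q'}\tilde h_\ell>0$ for some orientation. Fix one of these, small enough that the squares lie in $Q''$.

Let $M$ be the integer part of $\ell/\epsilon$. The loop integral of ${\bf b}$ depends continuously in $L^1$ on the side of the square, and a square of side $M\epsilon$ is made of $M^2$ squares of side $\epsilon$. Thus for small $\epsilon$
\begin{equation}
\label{cut}
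\frac I2\leq\int_{Q'}\tilde h_{M\epsilon}\leq\frac{\ell^2}{\epsilon^2}\int_{Q''}\tilde h_\epsilon~.
\end{equation}
Choose a finite union $X$ of the compact sets such that, on a neighborhood of the closure of $Q''$, the measure $\nabla\times{\bf b}$ has mass at most $I/4\ell^2$ outside $X$. Let $X_\epsilon$ be the part of $Q''$ within $2\epsilon$ of $X$. Outside $X_\epsilon$ only this small remainder passes through the square, so the integral of $\tilde h_\epsilon$ over $Q''\setminus X_\epsilon$ is at most $\epsilon^2I/4\ell^2$. From \eqref{cut} and the Schwarz inequality,
\begin{equation}
\int_{Q''}\tilde h_\epsilon^2\geq\frac{1}{{\rm vol}(X_\epsilon)}\left(\frac{\epsilon^2I}{4\ell^2}\right)^2\geq c\,\epsilon^{1+d}~.
\end{equation}
Since $|h_\epsilon-\tilde h_\epsilon|\leq C\epsilon^2$ and $d<3$, the same bound holds for $h_\epsilon$. Then \eqref{key2} gives \eqref{rate}.

For $d=1$ the bound is of order $t$, which is the order found for an isolated Aharonov-Bohm flux line \cite{arovas}. For $d=2$ it is of order $t^{3/2}$, and we will see that the disk attains this order.

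Without an assumption on the dimension no rate can be added to \eqref{infinite}. Let $\lambda(\epsilon)$ increase to infinity arbitrarily slowly as $\epsilon\to0$. There is a Cantor type function $F(\theta)$, rising from $0$ near $\theta=0$ to $1$ near $\theta=\pi$, with $F'=0$ almost everywhere and modulus of continuity at most $C\epsilon\lambda(\epsilon)$ \cite{hk}. Then
\begin{equation}
{\bf A}=\frac{g}{r\sin\theta}\left[1-\cos\theta-2F(\theta)\right]\hat{\boldsymbol\varphi}
\end{equation}
is a divergence free monopole potential whose return flux is not carried by curves. After a cutoff away from the origin, the bracket in \eqref{fki} is at most $C\sqrt t\,\lambda(\sqrt t)(1+|\boldsymbol\beta_s|)$. Equations \eqref{local} and \eqref{ito} then give $\Delta_t\leq Ct^2\lambda(\sqrt t)^2$ locally.

\section{Electromagnetic field momentum}
\label{s5}

We now show that the field momentum found in \cite{gs,gs-string,ruz} is present for every monopole potential with $\int d|{\bf B}|/(1+r^2)<\infty$. This condition holds in all three examples. For a charge $q$ at ${\bf r}_0$,
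\begin{equation}
\label{P}
{\bf P}({\bf r}_0)=\frac{1}{4\pi}\int{\bf E}\times{\bf B}\,d^3x=\frac{q}{4\pi}\int\frac{{\bf B}({\bf x})\times({\bf r}_0-{\bf x})}{|{\bf r}_0-{\bf x}|^3}\,d^3x~.
\end{equation}
This is a Biot-Savart integral. It defines a locally integrable function of ${\bf r}_0$ with
\begin{equation}
\label{curlP}
\nabla\cdot{\bf P}=0~,\qquad\nabla\times{\bf P}=q{\bf B}~.
\end{equation}
Thus ${\bf P}/q$ is the potential in the Coulomb gauge, as is well known for localized sources \cite{calkin}. The absolutely continuous part of $\nabla\times{\bf P}$ is $qg{\bf r}/r^3$, so ${\bf P}$ cannot vanish throughout any open set.

The hidden momentum \cite{coleman} is $-\int\phi{\bf J}\,d^3x$, with $\phi$ the Coulomb potential of $q$ and ${\bf J}=\nabla\times{\bf B}/4\pi$. Smear the charge slightly and cut off $\phi$ smoothly between radii $R$ and $2R$. An integration by parts gives $-{\bf P}$ as $R\to\infty$, apart from a term containing the gradient of the cutoff. This is the surface term questioned in \cite{ruz}. It is at most $CR^{-2}\int_{R<r<2R}d|{\bf B}|$, which tends to zero. The two momenta therefore always cancel.

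The potentials \eqref{dirac} and \eqref{disk} are divergence free and homogeneous of degree $-1$. For them ${\bf P}-q{\bf A}$ is harmonic on all of space and homogeneous of degree $-1$, so it is zero. In particular
\begin{equation}
\label{Pdisk}
{\bf P}_{disk}=\frac{qg}{\rho_0}\left({\rm sgn}\,z_0-\frac{z_0}{r_0}\right)\hat{\boldsymbol\varphi}~.
\end{equation}
The first term is missing from the value given in \cite{gs,ruz}, which as a result diverges on the axis. As a check, the integral set up in those papers gives
\begin{equation}
\frac{qgz_0}{2\pi}\int_0^{2\pi}\!\!\int_0^\infty\frac{\cos\varphi\,d\rho\,d\varphi}{(\rho^2-2\rho\rho_0\cos\varphi+r_0^2)^{3/2}}
=\frac{qgz_0}{2\pi r_0}\int_0^{2\pi}\frac{\cos\varphi\,d\varphi}{r_0-\rho_0\cos\varphi}
=\frac{qgz_0}{r_0\rho_0}\left(\frac{r_0}{|z_0|}-1\right),
\end{equation}
in agreement with \eqref{Pdisk}.

A non-zero ${\bf P}$ does not by itself make the return flux observable. For integer $2\mu$ the Dirac potentials have the different field momenta $q{\bf A}_+$ and $q{\bf A}_-$, yet both give the Wu-Yang Hamiltonian. By \eqref{curlP}, ${\bf P}/\hbar$ differs from ${\bf a}$ by a gradient. What a charge detects is the loop integral of ${\bf P}$ modulo $2\pi\hbar$.

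\section{Disk and Banderet monopoles}
\label{s6}

For a sheet of return flux the signal is fixed by the jump of the field momentum. Let $U$ be the shell $R_1<r<R_2$. Suppose that near $U$ the potential and its divergence are bounded, and that its gradient is bounded off a smooth surface $\Sigma$. The surface may have a smooth edge, and it crosses the boundary of $U$ transversally. Both \eqref{disk} and \eqref{band} are of this type. The jump $[{\bf a}]$ across $\Sigma$ is tangential. Since ${\bf P}-q{\bf A}$ is the gradient of a function with bounded Laplacian, it is continuous, and so $[{\bf P}]=\hbar[{\bf a}]$. We will show that
\begin{equation}
\label{sheet}
\lim_{t\to0}\,t^{-3/2}\int_U\Delta_t\,d^3y=\frac{\sqrt\pi}{8\hbar^2}\int_{\Sigma\cap U}\big|[{\bf P}]\big|^2dS~.
\end{equation}
For a closed surface this coefficient is contained in the heat kernel results of Moss and of Gilkey, Kirsten and Vassilevich \cite{gkv}. We give a short derivation which also covers the edge of the Banderet sheet.

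By \eqref{local} we may cut off ${\bf a}$ and use \eqref{fki}. If ${\bf y}$ is at distance $\sigma$ from $\Sigma$, the bracket in \eqref{fki} is at most $C\sqrt t|\boldsymbol\beta_s|$, plus a constant when $\sqrt t|\boldsymbol\beta_s|\geq\sigma$. So \eqref{ito} gives
\begin{equation}
\label{dom}
\Delta_t({\bf y})\leq Ct^2+Ct\,e^{-c\sigma^2/t}~.
\end{equation}
Points whose nearest point of $\Sigma$ is on the edge therefore contribute only $O(t^2)$ to the integral. For the other points near $\Sigma$ write ${\bf y}={\bf x}+\sqrt t\,\zeta\hat{\bf n}$, with ${\bf x}\in\Sigma$ and $\hat{\bf n}$ the normal. At fixed ${\bf x}$ and $\zeta$, in $L^2$ over paths,
\begin{equation}
\frac{\Phi}{\sqrt t}\longrightarrow[{\bf a}]\cdot\int_0^1\Theta(\zeta+\hat{\bf n}\cdot\boldsymbol\beta_s)\,d\boldsymbol\beta_s~.
\end{equation}
The tangential and normal parts of the bridge are independent. Given the normal part, the limit has mean zero and variance $2|[{\bf a}]|^2\tau(1-\tau)$, where $\tau$ is the fraction of time with $\zeta+\hat{\bf n}\cdot\boldsymbol\beta_s>0$. Hence $\Delta_t/t\to|[{\bf a}]|^2\langle\tau(1-\tau)\rangle$. Finally
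\begin{equation}
\int_{-\infty}^\infty\langle\tau(1-\tau)\rangle\,d\zeta=\frac12\int_0^1\!\!\int_0^1\big\langle|\hat{\bf n}\cdot(\boldsymbol\beta_s-\boldsymbol\beta_{s'})|\big\rangle\,ds\,ds'=\int_0^1\sqrt{\frac{v(1-v)}{\pi}}\,dv=\frac{\sqrt\pi}{8}~,
\end{equation}
where $v=|s-s'|$ and the increment has variance $2v(1-v)$. Dominated convergence, using \eqref{dom}, gives \eqref{sheet}.

The jump of the field momentum has magnitude $2|qg|/\rho$ for the disk and $2\pi|qg|\sin\theta/r$ for the Banderet sheet. As $t\to0$ the depletion of the shell is then
\begin{equation}
\label{three}
\int_U\Delta_t\,d^3y\sim
\begin{cases}
\frac{2\pi}{3}\,\mu^2\left(R_1^{-1}-R_2^{-1}\right)t^2&\text{Wu-Yang bundle,}\\[4pt]
\pi^{3/2}\mu^2\ln(R_2/R_1)\,t^{3/2}&\text{disk,}\\[4pt]
\frac14\pi^{7/2}\mu^2\ln(R_2/R_1)\,t^{3/2}&\text{Banderet sheet.}
\end{cases}
\end{equation}
The last two do not vanish when $2\mu$ is a non-zero integer.

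The disk also attains a general lower bound. Consider any monopole potential of the above type which is homogeneous of degree $-1$. Its sheet is a cone, which cuts the unit sphere in curves of some total length $L$. Returning the flux requires $\int|[{\bf P}]|\,dl\geq4\pi|qg|$ along these curves. From $|[{\bf P}]|\leq2\sup|{\bf P}|$, and from the Schwarz inequality in \eqref{sheet}, we get
\begin{equation}
\sup r|{\bf P}|\geq\frac{2\pi|qg|}{L}~,\qquad
\lim_{t\to0}\,t^{-3/2}\int_U\Delta_t\,d^3y\geq\frac{2\pi^{5/2}\mu^2}{L}\ln\frac{R_2}{R_1}~.
\end{equation}
For the disk $L=2\pi$ and both are equalities.

Equation \eqref{three} shows that the disk potential and the Wu-Yang bundle are physically different, which supports the objection of \cite{comment}. In the argument from Stokes' theorem in \cite{gs}, the two patch crossings have a total phase factor of one. This makes their contribution a multiple of $2\pi\hbar/q$, but not zero. The $4\pi g$ attributed there to a disk is the change of the transition function $2g\varphi$ around the equator.

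\section{Summary and conclusions}

We have extended the three examples of \cite{gs} to all monopole potentials whose field is a locally finite measure. Each has a return flux. Under a mild condition at infinity each also has a non-zero field momentum \eqref{P}, cancelled by hidden momentum. To this extent the features found in \cite{gs} are generic.

Whether they can be observed is decided by the density \eqref{depletion}, and there are only two possibilities. (i) The return flux consists of quantized Dirac strings. Then the Dirac condition holds and a spinless charge has exactly the Wu-Yang Hamiltonian, whatever the field momentum is. (ii) The return flux is anything else. Then its effect on the density dominates that of the Coulomb field at high temperature, with the lower bound \eqref{rate} when its dimension is below three. The disk and the Banderet sheet are of the second kind, with a signal set by the jump of the field momentum.

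These results concern spinless test charges with finite kinetic energy in a fixed field. They do not cover spin, contact interactions on a string, or the dynamics and gravity of the currents that produce the return flux. Within this setting, the Wu-Yang monopole is the only pure Abelian monopole, and systems of Dirac strings are all of the ways to describe it with one potential of the class \eqref{return}.

\end{document}
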